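\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tr}{\mathrm{Tr}_\Gamma}
\newcommand{\pbar}{\overline\partial}
\newcommand{\ti}[1]{\widetilde{#1}}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\title{Transcendental Morse Inequalities on Compact Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X^n$ be a compact complex manifold, not assumed to be K\"ahler. We prove that $\vol(\alpha-\beta)\geq\alpha^n-n\alpha^{n-1}\cdot\beta$ whenever $[\beta]$ is nef and $[\alpha]$ is a limit of classes containing positive currents with bounded potentials. This contains the K\"ahler results of McCleerey and Tosatti.

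We also prove the strong form of the BDPP conjecture, including the existence of a K\"ahler current, for real combinations of classes with rational periods on $\pi_2(X)$. In particular, it holds on every aspherical compact complex manifold. Finally, we answer a question of McCleerey by finding plurisupported K\"ahler classes on tori with trivial N\'eron--Severi group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact, connected complex manifold of dimension $n\geq2$, and fix a Gauduchon metric $\omega$ on it. A Bott--Chern class $[\theta]\in H^{1,1}_{BC}(X,\R)$ is nef if it has smooth representatives $\geq-\e\omega$ for all $\e>0$, and big if it contains a K\"ahler current. Following Boucksom \cite{Bo}, we set:
\[
\vol(\theta):=\sup_T\int_XT_{ac}^n,
\]
where $T$ runs over the closed positive currents in $[\theta]$ and $T_{ac}$ is the absolutely continuous part. The volume is zero if there is no such current. We write $X(\theta,\leq1)$ for the set where $\theta$ has at most one negative eigenvalue.

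Our subject is the following conjecture of Boucksom--Demailly--P\u{a}un--Peternell, which was posed without any K\"ahler assumption:

\begin{conj}[{\cite[Conj. 10.1]{BDPP}}]\label{conj}\hfill
\begin{enumerate}
\item If $\theta$ is a smooth, closed, real $(1,1)$-form with $\int_{X(\theta,\leq1)}\theta^n>0$, then $[\theta]$ is big and $\vol(\theta)\geq\int_{X(\theta,\leq1)}\theta^n$.
\item If $[\alpha],[\beta]$ are nef and $\delta:=\alpha^n-n\alpha^{n-1}\cdot\beta>0$, then $[\alpha-\beta]$ is big and $\vol(\alpha-\beta)\geq\delta$.
\end{enumerate}
\end{conj}

Witt Nystr\"om \cite{WN} proved part (2) on projective manifolds. McCleerey \cite[Thm. 1.6]{Mc} extended this to K\"ahler manifolds having a modification with a plurisupported current in a K\"ahler class. Tosatti \cite{To} then proved it on all compact K\"ahler manifolds. We remove the K\"ahler metric from the volume inequality.

\begin{defn}
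We say that a class is {\bf bounded} if it contains a closed positive current with bounded local potentials.
\end{defn}

\begin{thm}\label{A}
(Section \ref{secA}) Let $X$ be any compact complex manifold. Suppose that $[\alpha]$ is a limit of bounded classes and that $[\beta]$ is nef. Then:
\[
\vol(\alpha-\beta)\geq\delta:=\alpha^n-n\alpha^{n-1}\cdot\beta.
\]
More precisely, if $\delta>0$, then for each smooth volume form $\mu$ of total mass $\delta$ there is a closed positive current $T\in[\alpha-\beta]$ with $T_{ac}^n\geq\mu$ almost everywhere.
\end{thm}

On a K\"ahler manifold, every nef class is a limit of bounded classes, so Theorem \ref{A} contains the three results above. The usual substitute for a K\"ahler metric is a uniform bound on the masses $\int_X(\omega+dd^cu)^n$ of $\omega$-psh functions, as in Guedj--Lu \cite{GL}. Xia--Zhang \cite{XZ} have shown that this bound can fail, and we do not assume it. Nor do we assume any control on the potentials of $[\beta]$.

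Our second result concerns part (1), and gives its entire conclusion.

\begin{defn}
We write $N(X)\subseteq H^{1,1}_{BC}(X,\R)$ for the real span of the classes $[\theta]$ such that $\int_{S^2}f^*\theta\in\mathbb Q$ for all smooth maps $f:S^2\to X$.
\end{defn}

\begin{thm}\label{B}
(Section \ref{secB}) Part (1) of Conjecture \ref{conj} holds on any compact complex manifold $X$ for all $[\theta]\in N(X)$. In particular, it holds for every class if the image of $\pi_2(X)\to H_2(X,\Z)$ has rank at most one.
\end{thm}

The space $N(X)$ contains the real N\'eron--Severi space, where part (1) follows from Demailly's holomorphic Morse inequalities \cite{De1} (see \cite{LMMW}). The closest result for transcendental classes is due to Liu--Ma--Marinescu--Qin \cite{LMMQ}. They prove part (1) on projective manifolds, on K\"ahler threefolds, and under certain conditions on the rationally connected quotient. They obtain it on all of Fujiki's class $\mathcal C$ (manifolds bimeromorphic to K\"ahler ones) under a nonvanishing hypothesis, which follows from recently announced results. In Theorem \ref{B}, membership in $\mathcal C$ is part of the conclusion, and no nonvanishing hypothesis is used.

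We do not prove Conjecture \ref{conj} in full. For part (1), we need $[\theta]\in N(X)$. For part (2), we do not treat every nef class $[\alpha]$, and we obtain a K\"ahler current only if $X\in\mathcal C$ or if $[\alpha]$ is a bounded class in $N(X)$ (Corollary \ref{cor}). Removing these restrictions from part (2) would settle the conjecture of Demailly--P\u{a}un \cite{DP}.

Lastly, we return to the hypothesis of McCleerey's theorem. As in \cite{Mc}, a closed positive $(1,1)$-current is plurisupported if all its mass lies on a pluripolar set, which need not be closed. Question 1.7 of \cite{Mc} asks whether the class of such a current must lie in the real N\'eron--Severi space. If so, that theorem would apply only to projective manifolds. The answer is negative:

\begin{thm}\label{C}
(Section \ref{secC}) For each $n\geq2$, there is an $n$-dimensional complex torus with trivial N\'eron--Severi group which carries a plurisupported current in a K\"ahler class.
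\end{thm}

Section 2 reduces volume bounds to inequalities between smooth forms, and proves Theorem \ref{A}. Section 3 proves Theorem \ref{B} using $L^2$ sections on the universal cover. Section 4 is independent of the others.

We close with some notation. We put $dd^c=\frac{i}{2\pi}\partial\pbar$. For a real $(1,1)$-form $\gamma$, we let $G(\gamma)$ equal $\gamma^n$ where $\gamma>0$, and zero elsewhere. Similarly, $F(\gamma)$ equals $\gamma^n$ on $X(\gamma,\leq1)$, and zero elsewhere. Both are locally Lipschitz in $\gamma$. Moreover $F\leq G$, and $G$ is nondecreasing.

\section{Differences of Nef Classes}\label{secA}

In this section we prove Theorem \ref{A}. We first show that it is enough to bound $\int_XG(\theta)$ from below for every smooth $\theta\in[\alpha-\beta]$. We then obtain this bound from an envelope.

\subsection{From Morse Integrals to Currents}

For K\"ahler $X$, the volume bound in the next proposition is \cite[Prop. 5.3]{LMMQ}. It rests on Tosatti's refinement \cite[Prop. 2.3]{To} of a lemma of Lamari \cite{La}. Their argument needs no K\"ahler metric, as we now verify.

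\begin{prop}\label{duality}
Suppose that $\int_XG(\theta+dd^ch)\geq\delta>0$ for all $h\in C^\infty(X)$. Then for every smooth volume form $\mu$ of mass $\delta$, there is a closed positive current $T\in[\theta]$ with $T_{ac}^n\geq\mu$ almost everywhere.
\end{prop}
\begin{proof}
Every positive definite $(n-1,n-1)$-form is of the form $\Omega=\chi^{n-1}$ for a unique Hermitian metric $\chi$. Define:
\[
\Lambda(\Omega):=\int_X\Big(\frac{\mu}{\chi^n}\Big)^{1/n}\chi^n=\inf\Big\{\int_X\xi\wedge\Omega\ \Big|\ \xi>0,\ \xi^n=\mu\Big\}.
\]
The equality follows from the arithmetic-geometric mean inequality. Thus $\Lambda$ is continuous, concave and homogeneous of degree one.

Suppose that $dd^c\Omega=0$. The operator $h\mapsto dd^ch\wedge\Omega$ has index zero and its kernel consists of the constants, so its range consists of the forms of integral zero. We may therefore solve:
\[
(\theta+dd^ch)\wedge\Omega=c\chi^n,\qquad c:=\frac{\int_X\theta\wedge\Omega}{\int_X\chi^n}.
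\]
Then $G(\theta+dd^ch)\leq\max\{c,0\}^n\chi^n$, so $c>0$ and $c^n\int_X\chi^n\geq\delta$. H\"older's inequality now gives:
\[
\Lambda(\Omega)\leq\delta^{1/n}\Big(\int_X\chi^n\Big)^{1-1/n}\leq\int_X\theta\wedge\Omega.
\]

Hence the open convex cone $\{(\Omega,t)\mid\Omega>0,\ t<\Lambda(\Omega)\}$ does not meet the subspace $\{(\Omega,\int_X\theta\wedge\Omega)\mid dd^c\Omega=0\}$. By Hahn--Banach, some continuous functional $(\Omega,t)\mapsto T(\Omega)-at$ is positive on the cone and zero on the subspace. Letting $t\to-\infty$ shows that $a\geq0$, and taking $\Omega=\omega^{n-1}$ shows that $a\neq0$. Normalize $a=1$.

Then $T\geq\Lambda$ on positive definite forms, so $T$ is a positive current. Also, $T-\theta$ annihilates all $dd^c$-closed forms. Since Bott--Chern cohomology is finite dimensional, $dd^c$ has closed range on distributions, and so $T\in[\theta]$.

Finally, testing on $\rho\chi^{n-1}$ for all smooth $\rho>0$ gives $T\wedge\chi^{n-1}\geq(\mu/\chi^n)^{1/n}\chi^n$ as measures. Use a countable dense set of metrics $\chi$. At almost every point, the same inequality then holds for $T_{ac}$ and all positive definite $\chi$. Choosing $\chi=T_{ac}+t\omega$ at such a point gives $\chi^n\geq\mu$, and we let $t\to0$.
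\end{proof}

\subsection{The Envelope Estimate}

We will use three standard facts and one elementary lemma.

First, if $[\alpha]$ is bounded, there are smooth functions $\vp_\e$, bounded uniformly in $\e>0$, with $\alpha+\e\omega+dd^c\vp_\e>0$. This is Demailly's regularization theorem for vanishing Lelong numbers; see also \cite{BK}.

Second, let $a,b$ be $K\omega$-psh functions with $|a|\leq K$ and $\sup_Xb=0$, and put $S:=K\omega+dd^ca$. The Chern--Levine--Nirenberg inequalities \cite[Ch. III, \S3]{De2}, together with the uniform $L^1$ bound on $b$, give:
\begin{equation}\label{CLN}
\int_X(1+|b|)\,S^j\wedge\omega^{n-j}\leq C(K),\qquad\int_X(K\omega+dd^cb)\wedge S^l\wedge\omega^{n-l-1}\leq C(K)
\end{equation}
for $0\leq j\leq n$ and $0\leq l<n$.

Third, let $A$ be a Hermitian metric and $f$ a smooth function. The envelope:
\[
u=P_A(f):=\sup\{w\leq f\mid w\text{ is $A$-psh}\}
\]
is $C^{1,1}$, by Chu--Zhou \cite{CZ}. It satisfies $(A+dd^cu)^n=0$ on $\{u<f\}$ (see \cite{GL}). Being $C^{1,1}$, it also satisfies $dd^cu=dd^cf$ almost everywhere on $\{u=f\}$.

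\begin{lem}[cf. {\cite[\S10]{BDPP}}]\label{pointwise}
If $P,B\geq0$ are $(1,1)$-forms, then:
\[
P^n-nP^{n-1}\wedge B\leq F(P-B)\leq G(P-B).
\]
\end{lem}
\begin{proof}
By continuity we may assume that $P>0$. Let $b_1\geq\dots\geq b_n\geq0$ be the eigenvalues of $B$ with respect to $P$, so that the left-hand side is $(1-\sum b_i)P^n$. If $b_2>1$, this is negative, while $F(P-B)=0$. If $b_2\leq1$, then $1-\sum b_i\leq\prod(1-b_i)$, which is the claim.
\end{proof}

For $\beta=0$, envelopes were used to bound $\int_XG(\theta)$ by Ko\l odziej--Tosatti \cite{KT}. Our difficulty is that the potentials of $\beta$ may be unbounded, while the error terms in Stokes' theorem are controlled only for bounded envelopes. We therefore truncate the obstacle, making it constant near the poles (a similar device appears in \cite{LMMQ}). The truncation creates extra mass, which need not be small if $[\beta]$ contains a current with a plurisupported part. We estimate this mass in the spirit of \cite{WN,Mc}, and show that it cancels against the mass of $\beta$ near the poles.

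\begin{prop}\label{envelope}
Suppose that $[\alpha]$ is bounded and $[\beta]$ is nef. Then every smooth $\theta\in[\alpha-\beta]$ satisfies:
\[
\int_XG(\theta)\geq\delta:=\alpha^n-n\alpha^{n-1}\cdot\beta.
\]
\end{prop}
\begin{proof}
Choose smooth representatives with $\alpha-\beta=\theta$. For each $\e\in(0,1)$, choose smooth $\vp_\e,\psi_\e$ with $|\vp_\e|\leq L$ and $\sup_X\psi_\e=0$, such that:
\[
A:=\alpha+\e\omega+dd^c\vp_\e>0,\qquad B:=\beta+\e\omega+dd^c\psi_\e>0.
\]
Fix $0<\e<\eta<1$. Constants $C$ are independent of both $\e$ and $\eta$, while constants $C_\eta$ are independent of $\e$. Put $A':=A+\eta\omega$ and $E:=\{\psi_\e\leq-1/\eta\}$. By \eqref{CLN}:
\begin{equation}\label{small}
\int_E(A+C\omega)^n\leq\eta\int_X|\psi_\e|(A+C\omega)^n\leq C\eta.
\end{equation}

{\it Step 1: changing $\theta$ near the poles.} Let $m(a,b)$ be a regularized minimum. That is, $m$ is smooth, concave and nondecreasing, with $m_a+m_b=1$ and $\min-1\leq m\leq\min$, and it equals $\min$ when $|a-b|\geq1$. Set:
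\[
v:=m(-\eta\psi_\e,\ \vp_\e-\psi_\eta+L+2),\qquad\theta':=\theta+dd^cv.
\]
By concavity, $\theta'$ is bounded above at each point by a convex combination of the forms:
\[
\theta-\eta\,dd^c\psi_\e\leq\theta+C\eta\omega\quad\text{and}\quad\theta+dd^c(\vp_\e-\psi_\eta)\leq A'.
\]
The second argument of $m$ is at least $2$, so $v=-\eta\psi_\e$ outside $E$. Thus:
\begin{equation}\label{theta}
\theta'\leq\theta+C\eta\omega\ \text{ on }X\setminus E,\qquad\theta'\leq A+C\omega\ \text{ on }X.
\end{equation}
Now put $g:=v+\psi_\e-\vp_\e$. Since $-1\leq v\leq-\eta\psi_\e$, we have:
\begin{equation}\label{g}
dd^cg=\theta'+B-A,\qquad\psi_\e-L-1\leq g\leq L.
\end{equation}
Let $M_\eta:=L+2+(2L+3+\sup_X|\psi_\eta|)/\eta$. By \eqref{g}, the set $\{g\leq-M_\eta\}$ lies in $E$, and $v$ equals the second argument of $m$ near this set. Hence $\theta'\leq A'$ there.

{\it Step 2: truncation.} The measure $A^{n-1}\wedge B$ has mass at most $C$, by \eqref{CLN}. So we can find $M\in[M_\eta,M_\eta+1/\eta]$ such that:
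\begin{equation}\label{layer}
\int_{X_0}A^{n-1}\wedge B\leq C\eta,\qquad X_0:=\{-M-1<g<-M\}.
\end{equation}
Write $X_+:=\{g\geq-M\}$ and $X_-:=\{g\leq-M-1\}$. Choose a smooth convex function $\chi$ which is constant on $(-\infty,-M-1]$ and is the identity on $[-M,\infty)$. Set:
\[
f:=\chi(g),\qquad\tau:=\chi'(g)\in[0,1],\qquad R:=\chi''(g)\,dg\wedge d^cg.
\]
The form $R$ is semipositive of rank at most one, and vanishes outside $X_0$. By \eqref{g}:
\begin{equation}\label{obstacle}
A+dd^cf-B=(1-\tau)(A-B)+\tau\theta'+R.
\end{equation}

Define $u:=P_A(f)$, $P:=A+dd^cu$ and $J:=P^n-nP^{n-1}\wedge B$. Since $\min_Xf\leq u\leq f$, we have $|u|\leq C_\eta$. The forms $P-\e\omega$ and $B-\e\omega$ are closed and represent $[\alpha]$ and $[\beta]$. By Stokes' theorem:
\[
\delta=\int_X(P-\e\omega)^n-n\int_X(P-\e\omega)^{n-1}\wedge(B-\e\omega).
\]
Expanding, and using \eqref{CLN} with $a=\vp_\e+u$ and $b=\psi_\e$, we get:
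\begin{equation}\label{stokes}
\delta\leq\int_XJ+C_\eta\e.
\end{equation}

{\it Step 3: pointwise bounds.} The following statements hold almost everywhere. On $\{u<f\}$ we have $J\leq0$. On $\{u=f\}$, the form $P-B$ is given by \eqref{obstacle}; it equals $\theta'$ on $X_+$ and is at most $A'+R$ on $X_0$. On $X_-$ we have $f=\min_Xf$, so that $u=f$ and $P=A$. Lemma \ref{pointwise} therefore gives:
\begin{align*}
J&\leq G(\theta')&&\text{on }X_+,\\
J&\leq(A')^n+nR\wedge(A')^{n-1}&&\text{on }X_0,\\
J&=A^n-nA^{n-1}\wedge B&&\text{on }X_-.
\end{align*}
Since $X_0\cup X_-\subseteq E$, it follows from \eqref{small} and \eqref{theta} that:
\begin{equation}\label{sum}
\int_XJ\leq\int_XG(\theta)+C\eta+n\int_XR\wedge(A')^{n-1}-n\int_{X_-}A^{n-1}\wedge B.
\end{equation}

{\it Step 4: cancellation.} By \eqref{g}, the function $k:=f-g$ satisfies $0\leq k\leq|\psi_\e|+L+1$. Since $\theta'\leq A'$ wherever $\tau<1$, we also have:
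\[
R=dd^ck+(1-\tau)(\theta'+B-A)\leq dd^ck+(1-\tau)(B+\eta\omega).
\]
Now $dA'=(\e+\eta)d\omega$, so $|dd^c((A')^{n-1})|\leq C\eta\sum_j(A')^j\wedge\omega^{n-j}$. Integrating by parts and applying \eqref{CLN} with $a=\vp_\e$ and $b=\psi_\e$ gives:
\begin{align*}
\int_XR\wedge(A')^{n-1}&\leq\int_Xk\,dd^c((A')^{n-1})+\int_{X_0\cup X_-}(B+\eta\omega)\wedge(A')^{n-1}\\
&\leq C\eta+\int_{X_0\cup X_-}A^{n-1}\wedge B.
\end{align*}
By \eqref{layer}, the last two terms of \eqref{sum} thus add up to at most $C\eta$. Together with \eqref{stokes}, this shows that:
\[
\delta\leq\int_XG(\theta)+C\eta+C_\eta\e.
\]
We conclude by letting $\e\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $H^{1,1}_{BC}(X,\R)$ is finite dimensional, there are smooth closed forms $\alpha_j$ converging uniformly to $\alpha$, with each $[\alpha_j]$ bounded. Given a smooth $\theta\in[\alpha-\beta]$, apply Proposition \ref{envelope} to $\theta+\alpha_j-\alpha$. In the limit we get $\int_XG(\theta)\geq\delta$. If $\delta>0$, Proposition \ref{duality} finishes the proof; otherwise there is nothing to show.
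\end{proof}

\section{The Strong Inequality and the Universal Cover}\label{secB}

We now prove Theorem \ref{B}. A form with integral spherical periods is the curvature of a line bundle on the universal cover, on which the deck group acts up to scalars. This device is due to Gromov \cite{Gr}. We count sections with Atiyah's trace \cite{At}, as Todor--Chiose--Marinescu \cite{TCM} did for equivariant bundles. We then use these sections to construct a K\"ahler modification of $X$.

\subsection{Square Integrable Sections}

Let $\pi:\ti X\to X$ be the universal cover, with deck group $\Gamma$ and the complete metric $\pi^*\omega$. In this subsection and the next, $\theta$ is a smooth, closed, real $(1,1)$-form with integral periods on $\pi_2(X)=H_2(\ti X,\Z)$.

Then $\pi^*\theta$ is the Chern form of a Hermitian line bundle $L\to\ti X$ with a unitary connection. The bundle is holomorphic, since $\theta$ has type $(1,1)$. For $\gamma\in\Gamma$, the flat bundle $\gamma^*L\otimes L^{-1}$ is trivial. So $\gamma$ lifts to an automorphism of $L$ preserving the metric and connection, uniquely up to a constant of modulus one. Choosing lifts gives unitary operators $U_\gamma$ on $L^k$-valued forms, which commute with $\pbar$.

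Call an operator equivariant if it commutes with every $U_\gamma$. For a positive equivariant operator $S$ with smooth kernel, let $\Tr S$ be the integral of $\mathrm{tr}\,S(x,x)$ over a fundamental domain $\mathcal F$. If $S$ is any bounded equivariant operator with smooth kernel, then $|S(\gamma x,\gamma y)|=|S(x,y)|$. Hence:
\begin{equation}\label{trace}
\Tr(S^*S)=\int_{\ti X\times\mathcal F}|S|^2=\int_{\mathcal F\times\ti X}|S|^2=\Tr(SS^*).
\end{equation}
Let $H_k$ be the space of holomorphic $L^2$ sections of $L^k$, let $\Pi_k$ be the orthogonal projection onto it, and put $d_k:=\Tr\Pi_k$.

\begin{prop}\label{L2}
For every $h\in C^\infty(X)$, we have:
\[
\int_XF(\theta)\leq\liminf_{k\to\infty}\frac{n!\,d_k}{k^n}\leq\int_XG(\theta+dd^ch).
\]
\end{prop}
\begin{proof}
Let $\Delta_q$ be the restriction of $(\pbar+\pbar^*)^2$ to $L^k$-valued $(0,q)$-forms. Write $X(\theta,q)$ for the set where $\theta$ has exactly $q$ negative eigenvalues. We claim that:
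\begin{equation}\label{heat}
\lim_{t\to\infty}\lim_{k\to\infty}\frac{n!}{k^n}\Tr\,e^{-t\Delta_q/k}=\int_{X(\theta,q)}(-1)^q\theta^n.
\end{equation}
On a compact manifold, this holds at the level of densities by Bismut's theorem (\cite{Bi}, \cite[\S\S1.6--1.7]{MM}). Namely, $k^{-n}\mathrm{tr}\,e^{-t\Delta_q/k}(x,x)$ converges uniformly to a function of $t$ and the curvature at $x$, and this function converges boundedly to the Morse density as $t\to\infty$.

The statement on $\ti X$ follows by the usual localization. Cut off the Fourier transform of $a\mapsto e^{-ta^2/k}$ smoothly outside a small fixed interval. The remainder $r_k$ satisfies $\sup_a|a^jr_k(a)|=O(k^{-\infty})$ for every $j$. By local elliptic estimates, it contributes $O(k^{-\infty})$ to the kernel at $(x,x)$. By finite propagation speed for $\pbar+\pbar^*$, the other part depends only on the metrics on a small ball around $x$. On such a ball $L$ is trivial, so these metrics can be transplanted by a cut-off to the trivial bundle on a compact torus. The compact case now gives \eqref{heat}.

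Write the polar decomposition of $\pbar$ on sections as $W\Delta_0^{1/2}$. The partial isometry $W$ is equivariant, has kernel $H_k$, and intertwines $\Delta_0$ with $\Delta_1$. For $S:=We^{-t\Delta_0/2k}=e^{-t\Delta_1/2k}W$, we get:
\[
S^*S=e^{-t\Delta_0/k}-\Pi_k,\qquad SS^*\leq e^{-t\Delta_1/k}.
\]
By \eqref{trace}, it follows that:
\[
\Tr\,e^{-t\Delta_0/k}-\Tr\,e^{-t\Delta_1/k}\leq d_k\leq\Tr\,e^{-t\Delta_0/k}.
\]
With \eqref{heat}, this proves the proposition for $h=0$.

It remains to see that $d_k$ is unchanged if the metric of $L$ is multiplied by $e^{-h\circ\pi}$. This gives an equivalent norm on $H_k$, for which the $U_\gamma$ are still unitary. The identity map between the two Hilbert spaces thus has an equivariant unitary polar part $V$. We conclude by applying \eqref{trace} to $V\Pi_k$.
\end{proof}

The next lemma is Siegel's classical argument, with $d_k$ in place of the dimension.

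\begin{lem}\label{siegel}
If $\int_XF(\theta)>0$, then for some $k$ there are $s_0,\dots,s_n\in H_k$ such that $d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)\not\equiv0$.
\end{lem}
\begin{proof}
Suppose not. Cover $\mathcal F$ by finitely many unit coordinate balls $U$, such that $L$ is trivialized near each concentric closed ball of radius $5$. For large $k$, fix $s_0\in H_k\setminus\{0\}$. Choose a maximal family of ratios $f_i=s_i/s_0$, $1\leq i\leq r<n$, with $df_1\wedge\dots\wedge df_r\not\equiv0$.

Pick $x_0\in U$ where neither this form nor $s_0$ vanishes. Near $x_0$, every ratio $s/s_0$ is a holomorphic function of $f_1,\dots,f_r$. So the subspace $H'\subseteq H_k$ of sections vanishing to order at least $p$ at $x_0$ has codimension at most $p^{n-1}$.

For $s\in H'$ of norm one, the mean value inequality and the Schwarz lemma give $|s|\leq(2/3)^pe^{Ck}$ on $U$. Take $p=C'k$ with $C'$ a large integer, so that this is at most one. Splitting $\Pi_k$ along $H'$ and its orthogonal complement gives:
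\[
\int_U\Pi_k(x,x)\leq C+p^{n-1}.
\]
Thus $d_k=O(k^{n-1})$, which contradicts Proposition \ref{L2}.
\end{proof}

\subsection{Constructing a K\"ahler Modification}

We will use two classical results. The first is Cartan's quotient theorem \cite{Ca}. It says that the quotient of a compact complex manifold by a closed equivalence relation is a complex space, provided each class has a saturated open neighborhood on which the invariant holomorphic functions separate classes.

The second concerns a surjective, generically finite holomorphic map $X'\to Z$ from a compact complex manifold to a reduced complex space. For such a map, there is a smooth modification $X''\to X'$ such that $X''\to Z$ is projective. This follows from Hironaka's Chow lemma \cite{Hi}, applied to the Stein factorization, and resolution of singularities.

\begin{prop}\label{classC}
If $\int_XF(\theta)>0$, then $X$ has a K\"ahler modification.
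\end{prop}
\begin{proof}
Let $H:=H_k$ be as in Lemma \ref{siegel}. Its base ideal is coherent, by the strong Noetherian property. It is also $\Gamma$-invariant, so it descends to $X$. Let $X'\to X$ be a smooth modification making it invertible, and put $\ti X':=X'\times_X\ti X$.

Dividing sections by a local generator of the ideal and evaluating them defines a holomorphic map:
\[
\Phi:\ti X'\to\mathbb P(H^*),
\]
where $\mathbb P(H^*)$ is the space of lines in $H^*$. The group $\Gamma$ acts on $\mathbb P(H^*)$ by Fubini--Study isometries, and $\Phi$ is equivariant. The pullback of the Fubini--Study form therefore descends to a smooth closed form $\sigma\geq0$ on $X'$.

The operators $U_\gamma$ tend weakly to zero as $\gamma$ leaves every finite set, as one checks on compactly supported $L^2$ sections. So each $p\in\mathbb P(H^*)$ has a finite stabilizer $\Gamma_p$, and the rest of its orbit stays a positive distance from $p$. In particular, $\mathbb P(H^*)/\Gamma$ is a metric space. Let $q:X'\to Z$ be the map induced by $\Phi$ onto its image in this space.

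We claim that $Z$ is a complex space. Let $p\in\Phi(\ti X')$, and let $D$ be a small ball around $p$, disjoint from $\gamma D$ for $\gamma\notin\Gamma_p$. Then $V:=\Phi^{-1}(D)/\Gamma_p$ is a saturated open subset of $X'$, and such sets $q(V)$ form a basis of the topology of $Z$. Regard $D$ as a subset of the affine chart centered at $p$. Given two distinct $\Gamma_p$-orbits in $D$, choose a continuous complex affine function $\ell$ which is injective on their union. The elementary symmetric functions of the $\ell\circ\gamma$, $\gamma\in\Gamma_p$, are invariant and separate the two orbits. Pulling them back to $V$, we see that Cartan's theorem applies.

Thus $q$ is a holomorphic map of compact complex spaces. Any point where $\Phi$ is an immersion is isolated in its $q$-fibre. By Lemma \ref{siegel}, $q$ is therefore generically finite.

Next, put $\kappa_p(p'):=|\langle p,p'\rangle|^2$, using unit representatives. The gradient and Levi form of $\kappa_p$ are bounded with respect to the Fubini--Study metric. Composing $\kappa_p\circ\Phi$ with a bump function supported near $1$ gives a cut-off function $\chi$, compactly supported in $V$ and constant on the fibres of $q$, with:
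\[
d\chi\wedge d^c\chi\leq C\sigma,\qquad\pm dd^c\chi\leq C\sigma.
\]
Choose finitely many such pairs $(V_i,\chi_i)$ so that the sets $\{\chi_i>0\}$ cover $X'$ and each $q(V_i)$ embeds in a ball of some $\C^{N_i}$. Let $g_i:V_i\to\C^{N_i}$ be the resulting maps. By the Cauchy--Schwarz inequality, for $C$ large:
\[
\sigma':=C\sigma+dd^c\sum_i\chi_i^2|g_i|^2\geq\frac12\sum_i\chi_i^2\,dd^c|g_i|^2.
\]
So the smooth closed form $\sigma'$ dominates $q^*\omega_Z$ for some Hermitian metric $\omega_Z$ on $Z$.

Finally, take a smooth modification $\nu:X''\to X'$ with $q\circ\nu$ projective. A relatively ample line bundle has a curvature form $\Theta$ with $\Theta+C(q\circ\nu)^*\omega_Z>0$ for large $C$. Then $\Theta+C\nu^*\sigma'$ is a K\"ahler form on $X''$.
\end{proof}

\subsection{The Conjecture on $N(X)$}

Recall Boucksom's theorem \cite{Bo} that a class of positive volume on a compact K\"ahler manifold is big. The same holds in class $\mathcal C$: pull the class back to a K\"ahler modification, and push a K\"ahler current forward.

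\begin{proof}[Proof of Theorem \ref{B}]
Let $[\theta]\in N(X)$, with $m:=\int_XF(\theta)>0$. Choose smooth closed $(1,1)$-forms $\theta_j$ with rational spherical periods, converging uniformly to $\theta$. Since $H_2(X,\Z)$ is finitely generated, each $\theta_j$ has a positive multiple with integral spherical periods.

For large $j$ we have $\int_XF(\theta_j)>0$, so $X\in\mathcal C$ by Proposition \ref{classC}. Proposition \ref{L2} gives $\int_XF(\theta_j)\leq\int_XG(\theta_j+dd^ch)$ for every smooth $h$. Letting $j\to\infty$ and applying Proposition \ref{duality}, we obtain $\vol(\theta)\geq m$. Hence $[\theta]$ is big.

If the spherical classes have rank at most one, then every $[\theta]$ is a real multiple of a class with rational spherical periods. This proves the last assertion.
\end{proof}

\begin{cor}\label{cor}
Part (2) of Conjecture \ref{conj} holds on any compact complex manifold when $[\alpha]$ is a bounded class in $N(X)$ and $[\beta]$ is an arbitrary nef class.
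\end{cor}
\begin{proof}
Take $A$ and $B$ as in the proof of Proposition \ref{envelope}. By \eqref{CLN}, we have $\alpha^{n-1}\cdot\beta=\lim_{\e\to0}\int_XA^{n-1}\wedge B\geq0$. So $\delta>0$ implies that $\alpha^n>0$. Lemma \ref{pointwise} and \eqref{CLN} give:
\[
\int_XF(\alpha+dd^c\vp_\e)\geq\int_X(A^n-n\e A^{n-1}\wedge\omega)=\alpha^n+O(\e).
\]
Thus $X\in\mathcal C$ by Theorem \ref{B}. We conclude by Theorem \ref{A} and Boucksom's theorem.
\end{proof}

\section{Plurisupported Currents on Non-Projective Tori}\label{secC}

In this section we prove Theorem \ref{C}. Being plurisupported is a $G_\delta$ condition, even when the complex structure varies. On tori, the divisors of abelian varieties show that it is also a dense condition.

Let $\omega_0:=dd^c|z|^2$ on $\C^n=\R^{2n}$. Let $\mathcal P$ be the set of pairs $(A,u)$, where $A\in GL_{2n}(\R)$ and $u$ is an $A\Z^{2n}$-periodic $\omega_0$-psh function with $\sup u=0$. Each pair defines a closed positive current $T_u:=\omega_0+dd^cu$ in a K\"ahler class on $X_A:=\C^n/A\Z^{2n}$.

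We give $\mathcal P$ the topology induced from $GL_{2n}(\R)\times L^1_{loc}$. By compactness of normalized psh functions, the projection $(A,u)\mapsto A$ is proper. So $\mathcal P$ is locally compact, and hence a Baire space. Convolution and scaling show that the pairs with $T_u$ a K\"ahler form are dense. Such a pair can be moved to any nearby $A'$, by replacing $u$ with $u\circ A(A')^{-1}$.

\begin{lem}\label{baire}
Put $\nu_u:=T_u\wedge\omega_0^{n-1}$ and $K_j(u):=\{|z|\leq j\}\cap\{u\geq-j\}$. For each $j\geq1$, the set:
\[
\mathcal U_j:=\{(A,u)\in\mathcal P\mid\nu_u(K_j(u))<1/j\}
\]
is open and dense.
\end{lem}
\begin{proof}
Suppose that $(A_i,u_i)\to(A,u)$, and let $K'$ be a compact neighborhood of the compact set $K_j(u)$. By Hartogs' lemma, $K_j(u_i)\subseteq K'$ for large $i$. Since $\nu_{u_i}\to\nu_u$ weakly, we get $\limsup_i\nu_{u_i}(K_j(u_i))\leq\nu_u(K')$. Shrinking $K'$ shows that $\nu_u(K_j(u))$ is upper semicontinuous on $\mathcal P$. So $\mathcal U_j$ is open.

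The map $A\mapsto A^*\omega_0$ is open into the space of alternating forms on $\R^{2n}$. Hence the pairs for which $T_u$ is a K\"ahler form with rational class are dense. Such a form is a weak limit of effective $\mathbb Q$-divisors in its class (see \cite{SZ}), and the normalized potentials then converge to $u$ in $L^1$. A divisor puts no mass on the set where its potential is finite, so these approximations lie in $\mathcal U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A nonzero integral alternating form $E$ on $\Z^{2n}$ defines a $(1,1)$-class on $X_A$ exactly when $E(A^{-1}\cdot,A^{-1}\cdot)$ is invariant under multiplication by $i$. This is a real algebraic condition on $A$. It is nontrivial for $n\geq2$, since $A^{-1}$ can send $e_1,e_2,ie_1,ie_2$ to any four independent vectors. So it defines a closed, nowhere dense subset of $GL_{2n}(\R)$. Its preimage in $\mathcal P$ is also nowhere dense, because K\"ahler pairs are dense and can be moved to all nearby lattices.

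By Baire's theorem and Lemma \ref{baire}, some pair $(A,u)$ avoids these countably many sets and lies in every $\mathcal U_j$. Then $\mathrm{NS}(X_A)=0$. The sets $K_j(u)$ increase to $\{u>-\infty\}$, so $\nu_u(\{u>-\infty\})=0$. Thus $T_u$ is plurisupported.
\end{proof}

\end{document}
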